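\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejem}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
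\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Cohomological dimension and finite spaces]{Cohomological Dimension, Arithmetic Rank and Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F17, 13D45, 14B15, 14M10}
\keywords{Finite spaces, cohomological dimension, arithmetic rank, pure extensions}

\begin{abstract}
A semi-separated scheme covered by $d+1$ affine open subsets has a finite model of dimension at most $d$, hence no quasi-coherent cohomology above degree $d$. The converse is Serre's criterion when $d=0$, and it is false in general. We prove that in characteristic $p$ the converse holds for every $d$, after passing to an affine covering morphism along which the structure sheaf splits. Algebraically, the cohomological dimension of a finitely generated ideal, if positive, is the least arithmetic rank that the ideal acquires in a split ring extension. This holds for every ring of characteristic $p$ and for smooth algebras over any field. For an arbitrary ring, we characterize the least arithmetic rank by a linear bound on the vanishing of Koszul cohomology.
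\end{abstract}

\maketitle

\section*{Introduction}

A finite model of a quasi-compact and quasi-separated scheme $S$ is the ringed finite space $X$ attached to a locally affine finite covering of $S$. Sancho de Salas \cite{Sancho,Sancho2} showed that $S$ and $X$ have the same quasi-coherent modules, with the same cohomology. Thus the cohomological dimension $\cd(S)$ is at most $\dim X$. He also showed that affine schemes and homotopically trivial spaces are two instances of a single notion. This is the case $d=0$ of a general question: if cohomology vanishes above degree $d$, is this due to a model of dimension $d$? For finite topological spaces and locally constant sheaves the answer is yes when $d\geq 3$, up to weak homotopy equivalence, by a theorem of Wall \cite{Wall}. For schemes it is yes when $d=0$, by Serre's criterion.

For $d>0$ we meet the old problem of comparing cohomological dimension with the number of affine open subsets in a covering \cite{Hartshorne,RothVakil}. Its algebraic form concerns the inequality $\cd(I)\leq\ara(I)$, where $I$ is a finitely generated ideal of a ring $R$, $\cd(I)$ is the last degree in which the local cohomology $H^i_I(R)$ is not zero, and the arithmetic rank $\ara(I)$ is the least number of equations of $V(I)$. The inequality is often strict, as one sees by means of \'etale cohomology. The gap is unbounded for determinantal ideals in characteristic $p$ \cite{BrunsSchwanzl,PeskineSzpiro}; see \cite{BPW} for recent computations.

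The purpose of this paper is to show that the gap disappears under split extensions, that is, ring homomorphisms $R\to B$ with an $R$-linear retraction. These do not change the cohomological dimension. We prove (Theorem \ref{cd=ara}) that, if $R$ is any ring of characteristic $p$ or a smooth algebra over any field, and $\cd(I)\geq1$, then
\[ \cd(I)=\min\{\ara(IB):\ R\to B \text{ split and of finite presentation}\}. \]
From this we obtain a version of Serre's criterion in every degree (Theorem \ref{serre}): {\it a quasi-compact and semi-separated scheme $S$ of characteristic $p$ has $\cd(S)\leq d$ if and only if there is an affine morphism $\pi\colon S'\to S$ such that $\OO_S\to\pi_*\OO_{S'}$ splits and $S'$ is the union of $d+1$ affine open subsets}. It is equivalent to ask that $S'$ have a finite model of dimension at most $d$. In general $B$ cannot be finite over $R$ (Example \ref{determinantal}).

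Base change has been used before to bound $\cd(I)$ from below, through the superheight (see \cite{Brenner2}), and Brenner \cite[\S\S 1.14, 4.6]{Brenner1} uses split extensions to prove that open subsets are affine. For $\cd(I)=1$ the formula above only requires a Rees algebra, as in Proposition \ref{quasiaffine}. We know of no earlier general result for $\cd(I)\geq 2$.

Section 2 deals with the rate at which local cohomology vanishes. Let $f_1,\dots,f_r$ generate $I$. We say that they have linear vanishing above $n$ if every class of degree greater than $n$ in the Koszul cohomology of the $t$-th powers dies in that of the $ct$-th powers, for a constant $c$. This condition is necessary if $\ara(IB)\leq n$ for a split extension $B$ (Proposition \ref{necessity}). In the two cases above it follows from $\cd(I)\leq n$. Here we use the familiar tools: Frobenius powers, as in \cite{PeskineSzpiro}, and differential operators, as in \cite{Lyubeznik}.

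Section 3 contains two estimates on projective space. They are used in section 4 to prove the central result, Theorem \ref{splitting}: over any ring, linear vanishing implies that the generic algebra in which $V(I)$ has $n$ equations is a split extension. This algebra is a bilinear relative of Hochster's forcing algebras \cite{Hochster}. The retraction comes from a linear form on the functions of an affine bundle over $\PP^{r-1}\times\PP^{n-1}$, made out of two copies of Jouanolou's torsor \cite{Jouanolou}. These functions have two degrees, and we extend the linear form alternately in each of them. The obstruction in the first direction is killed by the hypothesis, at the cost of multiplying the order of the poles by a constant. The obstruction in the second direction is killed by positivity, as long as the order of the poles is linear in the degree. Steps of geometrically increasing length keep it linear.

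Section 5 passes from ideals to schemes and their finite models.

Linear vanishing is not automatic: the displayed formula fails for a non-noetherian $\QQ$-algebra (Example \ref{nonlinear}). We do not know whether it holds for every noetherian ring, nor whether one can attain the same minimum with faithfully flat algebras.

\section{Preliminaries}

Rings are commutative with unit and need not be noetherian. Complexes are cochain complexes. A sheaf is {\it acyclic} if it has no cohomology in positive degrees.

\subsection{Finite models}

Let $S$ be a quasi-compact and quasi-separated scheme. Its {\it cohomological dimension} $\cd(S)$ is the least $d\geq0$ such that $H^i(S,\M)=0$ for all $i>d$ and all quasi-coherent $\M$. We say that $S$ is {\it semi-separated} if the intersection of two affine open subsets is affine.

A finite open covering $\{U_i\}$ of $S$ is {\it locally affine} if, for each $s\in S$, the intersection of the $U_i$ that contain $s$ is affine. The sets $x=\{i:s\in U_i\}$, for $s\in S$, form a finite poset $X$ under inclusion. With the rings $\OO_x=\OO_S(\bigcap_{i\in x}U_i)$ it is a ringed finite space, which we call a {\it finite model} of $S$. Its dimension is the maximal length of a chain. By \cite[\S\S 2 and 4]{Sancho}, direct image along $S\to X$ is an equivalence on quasi-coherent modules and preserves their cohomology, and sheaves on $X$ have no cohomology above $\dim X$. Therefore
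\begin{equation}\label{bound} \cd(S)\leq\dim X. \end{equation}
A covering of a semi-separated scheme by $d+1$ affine open subsets is locally affine, and it gives a finite model of dimension at most $d$.

\subsection{Local cohomology}

Let $f=(f_1,\dots,f_r)$ generate an ideal $I$ of $R$. We put $f^t=(f_1^t,\dots,f_r^t)$, and $f_\sigma=\prod_{i\in\sigma}f_i$ for $\sigma\subseteq\{1,\dots,r\}$. For an $R$-module $M$, let $K(f^t;M)$ be the Koszul complex, with $K^i=\bigoplus_{|\sigma|=i}M$, and let $H^i(f^t;M)$ be its cohomology. For $t\leq t'$, the {\it transition map} $K(f^t;M)\to K(f^{t'};M)$ multiplies the summand $\sigma$ by $f_\sigma^{t'-t}$. The direct limit is the complex
\[ \check C(f;M)\colon\quad M\to\bigoplus_i M_{f_i}\to\dots\to M_{f_1\cdots f_r}. \]
Its cohomology $H^i_I(M)$ only depends on the radical of $I$. For $i\geq2$ it equals $H^{i-1}(U,\widetilde M)$, where $U=\Spec R- V(I)$.

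\begin{defn} The {\it cohomological dimension} $\cd(I)$ is the least $n\geq0$ such that $H^i_I(R)=0$ for all $i>n$. The {\it arithmetic rank} $\ara(I)$ is the least number of generators of an ideal with the same radical as $I$.
\end{defn}

Clearly $\cd(I)\leq\ara(I)$. Writing a module as a quotient of a free one, and using descending induction on $i$, one sees that $H^i_I(M)=0$ for every $M$ and every $i>\cd(I)$.

\subsection{Pure extensions}

A ring homomorphism $R\to B$ is {\it pure} if $M\to M\otimes_RB$ is injective for every $R$-module $M$, and {\it split} if it has an $R$-linear retraction. Split homomorphisms are pure. Pure homomorphisms are the coverings of the canonical topology on affine schemes \cite{AndreFiorot}.

If $R\to B$ is pure and $L$ is a complex of $R$-modules, then $H^i(L)\to H^i(L\otimes_RB)$ is injective, because $H^i(L)$ is contained in the cokernel of $L^{i-1}\to L^i$. It follows that
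\begin{equation}\label{purecd} \cd(I)=\cd(IB)\leq \ara(IB). \end{equation}

\section{Linear vanishing}

In this section $f=(f_1,\dots,f_r)$ generates the ideal $I$ of $R$, and $n\geq1$.

\begin{defn} We say that $f$ has {\it linear vanishing above $n$}, with constant $c$ (a positive integer), if the transition map
\[ H^i(f^t;R)\to H^i(f^{ct};R) \]
is zero for all $i>n$ and all $t\geq1$.
\end{defn}

This implies that $\cd(I)\leq n$.

\begin{prop}\label{coefficients} Assume that $f$ has linear vanishing above $n$ with constant $c$, and put $\gamma=c^r$. Let $W$ be a complex of $R$-modules with no cohomology in positive degrees. Then
\[ H^i(K(f^t;R)\otimes_R W)\to H^i(K(f^{\gamma t};R)\otimes_R W) \]
is zero for all $i>n$ and all $t\geq1$.
\end{prop}

\begin{proof} These groups vanish for $i>r$. We show by descending induction on $i\leq r+1$ that the constant $c^{r+1-i}$ suffices in degree $i$. Choose a free module $F$ and a morphism $F\to W$ that is surjective on $H^0$. In the triangle $W'\to F\to W\to W'[1]$, the complex $W'$ has no cohomology in positive degrees. Take a class in $H^i(K(f^t;R)\otimes W)$, with $n<i\leq r$. Its image in $H^{i+1}(K(f^t;R)\otimes W')$ dies at the exponent $t'=c^{r-i}t$. At that exponent the class comes from $H^i(f^{t'};F)$, so it dies at the exponent $ct'$.
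\end{proof}

\begin{prop}\label{necessity} If $R\to B$ is pure and $\ara(IB)\leq n$, then $f$ has linear vanishing above $n$.
\end{prop}

\begin{proof} Since $H^i(f^t;R)\to H^i(f^t;B)$ is injective, we may assume that $B=R$. There are $g_1,\dots,g_n\in I$ and $N\geq1$ such that $(f^N)\subseteq(g)$. Given $t$, put $s=Nnrt$. Then
\[ (f^s)\subseteq(g^{rt})\subseteq(f^t). \]
The exterior powers of two matrices expressing these inclusions give morphisms of complexes
\[ K(f^t;R)\to K(g^{rt};R)\to K(f^s;R) \]
that are the identity in degree $0$. Their composition is zero in degrees greater than $n$. Its difference $\delta$ with the transition map is zero in degree $0$, so $\delta$ is a cocycle of $K^{\geq1}(f^s;R)\otimes L$, where $L$ is the dual of $K(f^t;R)$.

Each $f_l^s$ annihilates the cohomology of $L$. Hence, for $j\geq1$, the transition map
\[ K^j(f^{js};R)\otimes L\to K^j(f^{(j+1)s};R)\otimes L \]
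is zero in cohomology. Consequently, the image of a cohomology class of $K^{\geq j}(f^{js};R)\otimes L$ under the transition map comes from $K^{\geq j+1}(f^{(j+1)s};R)\otimes L$. After $r$ steps, $\delta$ becomes homotopic to zero. Thus $H^i(f^t;R)\to H^i(f^{(r+1)s};R)$ is zero for $i>n$.
\end{proof}

\begin{prop}\label{charp} If $R$ is an $\FF_p$-algebra and $\cd(I)\leq n$, then $f$ has linear vanishing above $n$.
\end{prop}

\begin{proof} Let $n<i\leq r$. The functor that sends $M$ to the module of $i$-cocycles of $K(f;M)$ is represented by a module $M_i$, namely the cokernel of the transpose of $K^i(f;R)\to K^{i+1}(f;R)$. Since $H^i_I(M_i)=0$, the class of the universal cocycle dies in $H^i(f^s;M_i)$ for some $s$, which we take independent of $i$. Hence $H^i(f;M)\to H^i(f^s;M)$ is zero for every $M$.

Let $q$ be a power of $p$, and take $M=R$, with $a\in R$ acting as multiplication by $a^q$. We obtain that $H^i(f^q;R)\to H^i(f^{qs};R)$ is zero. For any $t$ there is such a $q$ with $t\leq q\leq pt$, so we may take $c=ps$.
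\end{proof}

\begin{prop}\label{char0} Let $R$ be a regular domain essentially of finite type over a field $\Bbbk$ of characteristic zero, or a regular local ring containing $\QQ$. If the $f_i$ are not zero and $\cd(I)\leq n$, then $f$ has linear vanishing above $n$.
\end{prop}

\begin{proof} In the first case $R$ is a localization of a smooth $\Bbbk$-algebra. In the second case, faithful flatness allows us to replace $R$ by its completion, a power series ring over a field $\Bbbk$. Let $D=\bigcup D_e$ be the ring of $\Bbbk$-linear differential operators of $R$, filtered by order. We use two standard facts \cite{Bjork,MN}. First, the graded ring of $D$ is noetherian. Hence a good filtration of a $D$-module induces good filtrations on submodules and quotients, and any two good filtrations of a module are contained in each other up to a shift of the index. Second, for each $0\neq h\in R$ there is a Bernstein--Sato equation $P(s)h^{s+1}=b(s)h^s$, with $P(s)\in D[s]$ and $0\neq b(s)\in\Bbbk[s]$.

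Choose such an equation for each $f_\sigma$. Let $e_0$ bound the orders of the operators, and let $t_0\geq1$ be such that none of the polynomials vanishes at an integer less than $-t_0$. We regard $K(f^t;R)$ as a subcomplex of the complex of $D$-modules $\check C=\check C(f;R)$, and we put $F_e\check C^i=\bigoplus_{|\sigma|=i}D_e\cdot f_\sigma^{-t_0}$. The Bernstein--Sato equations and the Leibniz rule give, respectively,
\[ K^i(f^t;R)\subseteq F_{e_0t}\check C^i,\qquad F_e\check C^i\subseteq K^i(f^{e+t_0};R). \]
In particular, $F$ is a good filtration of each $\check C^i$. Let $\partial$ be the differential. Comparing two good filtrations of $\partial\check C^{i-1}$, we find $e_1\geq 0$ such that
\[ F_e\check C^i\cap\partial\check C^{i-1}\subseteq\partial(F_{e+e_1}\check C^{i-1}) \]
for all $e$ and $i$. If $i>n$, every cocycle in $K^i(f^t;R)$ is a coboundary in $\check C$. By these inclusions it is a coboundary in $K(f^{ct};R)$, with $c=e_0+e_1+t_0$.
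\end{proof}

\section{Cohomology with bounded poles}

Projective spaces are taken over $\ZZ$. We denote the tangent bundle by $T$, and the direct sum of $\ell$ copies of it by $T^\ell$.

\begin{prop}\label{acyclic} On $\PP^s$, the bundle $(\Sym^\mu T^\ell)^\vee(e)$ is acyclic for $e\geq(s+2)\mu-s$.
\end{prop}

\begin{proof} The bundle $\Sym^\mu T^\ell$ is a direct sum of products $\bigotimes_i\Sym^{\mu_i}T$ with $\sum\mu_i=\mu$, and $\OO(e)$ is acyclic for $e\geq-s$. So it is enough to prove the following: if $\W$ is a vector bundle such that $\W(e)$ is acyclic for all $e\geq b$, and $\mu\geq1$, then $\W\otimes(\Sym^\mu T)^\vee(\mu+e)$ is acyclic for all $e\geq b+(s+1)\mu$.

Let $x_0,\dots,x_s$ be the coordinates. The Euler sequence gives an exact sequence
\[ 0\to(\Sym^\mu T)^\vee(\mu)\to E_\mu\otimes\OO\overset\varphi\longrightarrow E_{\mu-1}\otimes\OO(1)\to0 . \]
Here $E_\mu$ is the free abelian group on symbols $\epsilon_\alpha$, indexed by the multi-indices with $|\alpha|=\mu$, and $\varphi(\epsilon_\alpha)=\sum_{\alpha_i>0}x_i\epsilon_{\alpha-1_i}$. Both terms on the right become acyclic after tensoring with $\W(e)$. We must show that $\varphi\otimes\W(e)$ is surjective on global sections.

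Consider $\varphi$ as a matrix over $\ZZ[x_0,\dots,x_s]$. In its cokernel, $x_i\epsilon_\beta$ is a linear combination of symbols $\epsilon_{\beta'}$ with $\beta'_i=\beta_i+1$, by the formula for $\varphi(\epsilon_{\beta+1_i})$. As $|\beta|=\mu-1$, the cokernel is annihilated by $x_i^\mu$. Hence the image of $\varphi\otimes\W(e)$ on global sections contains
\[ \sum_i x_i^\mu\cdot E_{\mu-1}\otimes H^0(\W(e+1-\mu)). \]
Now the Koszul complex of $x_0^\mu,\dots,x_s^\mu$, tensored with $\W(e+1)$, is an exact complex of sheaves whose terms are sums of the acyclic sheaves $\W(e+1-j\mu)$, $0\leq j\leq s+1$. It is therefore exact on global sections, and the sum above is all of $E_{\mu-1}\otimes H^0(\W(e+1))$.
\end{proof}

Let $\Lambda=\ZZ[x_1,\dots,x_r]$ and $P=\Proj\Lambda$. For a quasi-coherent sheaf $\V$ on $P$, let $C(\V)$ be the direct sum over $e\in\ZZ$ of the alternating \v Cech complexes of $\V(e)$ for the standard covering. It is a complex of graded $\Lambda$-modules. We call $e$ the {\it weight}, and we denote by $L_{\geq e}$ the subcomplex of weights at least $e$ of a graded complex $L$. One may think of $C(\V)_{\geq-a}$ as the cochains on the blow-up of the origin of $\Spec\Lambda$ with a pole of order at most $a$ along the exceptional divisor.

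Given $f=(f_1,\dots,f_r)$ in $R$, we make $R$ a $\Lambda$-algebra by $x_i\mapsto f_i$. For a complex $L$ of $\Lambda$-modules we write
\[ H^i_R(L)=H^i(L\overset\LL\otimes_\Lambda R). \]
If $L$ has no cohomology above degree $d$, then $H^i_R(L)=0$ for $i>d$.

\begin{prop}\label{poles} Assume that $f$ has linear vanishing above $n\geq1$, and let $\gamma$ be as in Proposition \ref{coefficients}. Let $\V$ be a coherent sheaf on $P$, and let $b\geq1$ be such that $\V(e)$ is acyclic for all $e\geq b$. If $a\geq0$ and $a'\geq r\gamma(a+b)$, then the natural map
\[ H^n_R(C(\V)_{\geq-a})\to H^n_R(C(\V)_{\geq-a'}) \]
is zero.
\end{prop}

\begin{proof} Put $M=\bigoplus_{e\geq b}H^0(P,\V(e))$ and $\check C=\check C(x;M)$. The complex $\check C$ is exact in weights $\geq b$. For every $a\geq 0$ there is an exact sequence
\[ 0\to C(\V)_{\geq-a}[-1]\to\check C_{\geq-a}\to M\to0 . \]
Since $H^i_R(M)=0$ for $i\geq1$, it identifies $H^n_R(C(\V)_{\geq-a})$ with $H^{n+1}_R(\check C_{\geq-a})$.

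We grade $K(x^t;M)$ so that its map to $\check C$ preserves weights: the summand $\sigma$ is $M(|\sigma|t)$. Thus $K(x^t;M)$ is concentrated in weights $\geq b-rt$. We claim that $K(x^t;M)\to\check C$ is a quasi-isomorphism in weights $\geq b-t$. Indeed, the projections onto the terms of degree zero give morphisms
\[ K(x^t;M)\longleftarrow K(x^t;\Lambda)\otimes_\Lambda\check C\longrightarrow\check C, \]
compatible with the transition maps. The first is a quasi-isomorphism, because $K(x^t;M_{x_\sigma})$ is exact for $\sigma\neq\emptyset$. The kernel of the second is filtered by shifts of the complexes $\check C(jt)$ with $j\geq1$, so it is exact in weights $\geq b-t$. Hence all the transition maps starting at $K(x^t;M)$ are quasi-isomorphisms in weights $\geq b-t$. The claim follows by passing to the limit.

Take $t=a+b$. By the claim, the inclusion $\check C_{\geq-a}\to\check C_{\geq-a'}$ is isomorphic, in the derived category, to the composition
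\[ K(x^t;M)_{\geq-a}\to K(x^t;M)\to K(x^{\gamma t};M)\to\check C_{\geq-a'}, \]
whose last arrow exists because $b-r\gamma t\geq-a'$. The middle arrow is zero on $H^{n+1}_R$, by Proposition \ref{coefficients} for $W=M\overset\LL\otimes_\Lambda R$.
\end{proof}

\section{Arithmetic rank}

\subsection{The generic algebra}

Let $f=(f_1,\dots,f_r)$ generate $I$ and let $1\leq n\leq r$. For $N\geq1$ we define
\[ B_N=R[u_{ik},v_{kl}]\Big/\Big(f_l^N-\sum_{i,k}f_iu_{ik}v_{kl}\ :\ 1\leq l\leq r\Big), \]
where $1\leq i,l\leq r$ and $1\leq k\leq n$. The elements $g_k=\sum_if_iu_{ik}$ belong to $IB_N$, and $f_l^N=\sum_kg_kv_{kl}$. Hence $\ara(IB_N)\leq n$.

\begin{thm}\label{splitting} Assume that $f$ has linear vanishing above $n$ with constant $c$. Put $\gamma=c^r$, $\lambda=2r\gamma$ and $\kappa=r+1$. Then $R\to B_N$ is split for every $N\geq\lambda(\lambda+1)\kappa^2$.
\end{thm}

\begin{proof} Let $Q=\Proj\ZZ[z_1,\dots,z_n]$, $Y=P\times Q$ and $\omega=\OO_Y(0,-n)$.

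\medskip
(1) {\it Two affine bundles over $Y$.} Define
\[ \begin{aligned}
\E&=\Coker\big(\OO(0,-1)^n\to\OO\oplus\OO(1,-1)^{rn}\big),\\
\F&=\Coker\big(\OO(-N,0)^r\to\OO\oplus\OO(-N,1)^{nr}\big).
\end{aligned} \]
The first morphism maps the summand $k$ to $\OO$ by $z_k$ and to each summand $(i,k)$ by $-x_i$. The second maps the summand $l$ to $\OO$ by $x_l^N$ and to each summand $(k,l)$ by $-z_k$. By the Euler sequences, we have exact sequences of vector bundles
\[ \begin{gathered}
0\to\OO\to\E\to T_P^n\boxtimes\OO(-1)\to0,\\
0\to\OO\to\F\to\OO(-N)\boxtimes T_Q^r\to0 .
\end{gathered} \]
Put $\A_m=\Sym^m\E$ and $\Bc_j=\Sym^j\F$. Multiplication by the section $1$ of $\E$ makes $\A_m$ a subbundle of $\A_{m+1}$, and the union $\A$ of the $\A_m$ is an $\OO_Y$-algebra. In the same way we obtain an algebra $\Bc=\bigcup\Bc_j$. The summands $(i,k)$ and $(k,l)$ define global sections $u_{ik}$ of $\A_1(-1,1)$ and $v_{kl}$ of $\Bc_1(N,-1)$, which satisfy
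\begin{equation}\label{relations} \sum_ix_iu_{ik}=z_k,\qquad\sum_kz_kv_{kl}=x_l^N. \end{equation}

Let $\G(m,j)=(\A_m\otimes\Bc_j)^\vee\otimes\omega$. For $m\leq m'$ and $j\leq j'$, the restriction $\G(m',j')\to\G(m,j)$ is surjective. Its kernel has a finite filtration with quotients
\[ \Pc(\mu,\nu)=(\Sym^\mu T_P^n)^\vee(N\nu)\boxtimes(\Sym^\nu T_Q^r)^\vee(\mu-n), \]
where $(\mu,\nu)$ runs over the integral points of $[0,m']\times[0,j']$ outside $[0,m]\times[0,j]$. Proposition \ref{acyclic} shows that:
\begin{enumerate}
\item[(a)] the first factor, twisted by $\OO(e)$, is acyclic if $e+N\nu\geq\kappa\mu$;
\item[(b)] the second factor is acyclic if $\mu>\kappa\nu$.
\end{enumerate}

\medskip
(2) {\it A tower of complexes.} For a quasi-coherent sheaf $\G$ on $Y$, let $C(\G)$ be the direct sum over $e\in\ZZ$ of the total complexes of the \v Cech bicomplexes of $\G(e,0)$, for the standard coverings of $P$ and $Q$. This is an exact functor with values in complexes of graded $\Lambda$-modules. The only cohomology of $C(\omega)_{\geq0}$ is $\Lambda$, in degree $n-1$. Hence
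\[ H^{n-1}_R(C(\omega)_{\geq0})=R. \]

For $h\geq0$ put
\[ j_h=\lambda^h-1,\qquad m_h=\kappa j_h,\qquad a_h=\lambda\kappa^2j_h. \]
From $\lambda j_h\leq j_{h+1}\leq\lambda(j_h+1)$ and the hypothesis on $N$ we get
\begin{align}
a_{h+1}&\geq r\gamma(a_h+\kappa m_{h+1}),\label{ineqA}\\
N(j_h+1)&\geq a_{h+1}+\kappa m_{h+1},\label{ineqB}\\
(N-1)(j_h+1)&\geq a_{h+1}.\label{ineqC}
\end{align}
Let $\G_h=\G(m_h,j_h)$, so that $\G_0=\omega$. We define subcomplexes $L_h\subseteq C(\G_h)_{\geq-a_h}$ as follows: $L_0=C(\omega)_{\geq0}$, and $L_{h+1}$ consists of the elements of $C(\G_{h+1})_{\geq-a_{h+1}}$ whose image in $C(\G_h)$ belongs to $L_h$. In the next two steps we prove that
\begin{equation}\label{onto} H^{n-1}_R(L_{h+1})\to H^{n-1}_R(L_h)\quad\text{is surjective.} \end{equation}

\medskip
(3) {\it Extension in the degree $m$.} Let $\G'=\G(m_{h+1},j_h)$ and let $\K$ be the kernel of $\G'\to\G_h$. For $a\geq a_h$, let $L'_a$ be the preimage of $L_h$ in $C(\G')_{\geq-a}$. We have exact sequences
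\[ 0\to C(\K)_{\geq-a}\to L'_a\to L_h\to0, \]
compatible as $a$ increases. Therefore the connecting map for $a=a_{h+1}$ factors as
\[ H^{n-1}_R(L_h)\to H^n_R(C(\K)_{\geq-a_h})\to H^n_R(C(\K)_{\geq-a_{h+1}}). \]
Let us see that the second arrow is zero. The sheaf $\K$ is filtered by the $\Pc(\mu,\nu)$ with $m_h<\mu\leq m_{h+1}$ and $\nu\leq j_h$, and these satisfy (b). Hence $\K$ has no higher direct images on $P$, and its direct image $\V$ is filtered by finite direct sums of the first factors of these $\Pc(\mu,\nu)$. It follows that $C(\V)\to C(\K)$ is a quasi-isomorphism of graded complexes and, by (a), that $\V(e)$ is acyclic for $e\geq\kappa m_{h+1}$. Proposition \ref{poles} applies, by \eqref{ineqA}. Thus the connecting map is zero, and $H^{n-1}_R(L'_{a_{h+1}})\to H^{n-1}_R(L_h)$ is surjective.

\medskip
(4) {\it Extension in the degree $j$.} Let $\K'$ be the kernel of $\G_{h+1}\to\G'$. We have an exact sequence
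\[ 0\to C(\K')_{\geq-a_{h+1}}\to L_{h+1}\to L'_{a_{h+1}}\to0 . \]
The sheaf $\K'$ is filtered by the $\Pc(\mu,\nu)$ with $\mu\leq m_{h+1}$ and $j_h<\nu\leq j_{h+1}$. By \eqref{ineqB}, these satisfy (a) for every $e\geq-a_{h+1}$. For such $e$, the cohomology of $\Pc(\mu,\nu)(e,0)$ is that of its direct image on $Q$, so it vanishes in degrees $\geq n$. Hence $C(\K')_{\geq-a_{h+1}}$ has no cohomology in degrees $\geq n$, and $H^n_R$ of it is zero. Thus $H^{n-1}_R(L_{h+1})\to H^{n-1}_R(L'_{a_{h+1}})$ is surjective, and \eqref{onto} is proved.

\medskip
(5) {\it The retraction.} By \eqref{onto} there are classes $\xi_h\in H^{n-1}_R(L_h)$ such that $\xi_0=1\in R$ and $\xi_{h+1}$ maps to $\xi_h$.

Let $\Pi=\Lambda[u_{ik},v_{kl}]$ be the polynomial ring, and let $\mathfrak b$ be the ideal generated by the elements $x_l^N-\sum x_iu_{ik}v_{kl}$, so that $B_N=(\Pi/\mathfrak b)\otimes_\Lambda R$. Give $\Lambda$ degree $0$, the $u_{ik}$ degree $1$ and the $v_{kl}$ degree $-1$. The generators of $\mathfrak b$ have degree $0$. The part $\Pi_0$ of degree zero is the free $\Lambda$-module on the monomials with the same number $q$ of factors $u$ and of factors $v$; we call $q$ the length. The sections of step (1) define a homomorphism of $\Lambda$-algebras
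\[ \Pi_0\to\bigoplus_{e\in\ZZ}H^0(Y,(\A\otimes\Bc)(e,0)), \]
which vanishes on $\mathfrak b\cap\Pi_0$ by \eqref{relations}. It maps a monomial of length $q$ to a section of $(\A_q\otimes\Bc_q)((N-1)q,0)$.

Let $w\in\Pi_0$ be a combination of monomials of length at most $j_h$. Its image is a sum of sections of twists of the subsheaf $\A_{m_h}\otimes\Bc_{j_h}$ of $\A\otimes\Bc$. Pairing with them gives a morphism of complexes of $\Lambda$-modules
\[ \ev_w\colon C(\G_h)\to C(\omega). \]
It is $\Lambda$-linear in $w$, it is zero for $w\in\mathfrak b$, and it is compatible with the restrictions $C(\G_{h+1})\to C(\G_h)$.

We claim that $\ev_w(L_h)\subseteq L_0$. We may assume that $w$ is a monomial, of length $q$. If $q=0$, the claim holds by the definition of $L_h$. Otherwise $j_{h'}<q\leq j_{h'+1}$ for some $h'<h$. Then the restriction of $\ev_w$ to $L_h$ factors through $L_{h'+1}$, whose weights are at least $-a_{h'+1}$. Moreover, $\ev_w$ raises weights by $(N-1)q$, which is at least $a_{h'+1}$ by \eqref{ineqC}. This proves the claim.

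We may now define
\[ \theta(w)=H^{n-1}_R(\ev_w)(\xi_h)\in H^{n-1}_R(L_0)=R, \]
for any large $h$. The map $\theta\colon\Pi_0\to R$ is $\Lambda$-linear, vanishes on $\mathfrak b\cap\Pi_0$ and sends $1$ to $1$. Extended by zero to the other degrees, it induces an $R$-linear retraction $B_N\to R$.
\end{proof}

\begin{rem} The morphism $\Spec B_N\to\Spec R$ is smooth outside $V(I)$. Indeed, where $f_i$ is invertible one can replace the variables $u_{i1},\dots,u_{in}$ by $g_1,\dots,g_n$, and these generate the unit ideal of $(B_N)_{f_i}$. Where $g_k$ is also invertible, the equations just eliminate $v_{k1},\dots,v_{kr}$.
\end{rem}

\subsection{The least arithmetic rank}

\begin{thm}\label{general} Let $R$ be any ring, let $f=(f_1,\dots,f_r)$ generate an ideal $I$, and let $n\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item $f$ has linear vanishing above $n$.
\item $\ara(IB)\leq n$ for some split homomorphism $R\to B$ of finite presentation.
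\item $\ara(IB)\leq n$ for some pure homomorphism $R\to B$.
\end{enumerate}
\end{thm}

\begin{proof} For (1) $\Rightarrow$ (2), take $B=R$ if $n\geq r$, and apply Theorem \ref{splitting} otherwise. The implication (2) $\Rightarrow$ (3) is clear, and (3) $\Rightarrow$ (1) is Proposition \ref{necessity}.
\end{proof}

\begin{thm}\label{cd=ara} Let $R$ be a ring of one of the following types:
\begin{enumerate}
\item an $\FF_p$-algebra;
\item a regular ring essentially of finite type over a field, or a regular local ring containing a field;
\item a pure subring of a ring of type {\rm (2)}.
\end{enumerate}
Let $I$ be a finitely generated ideal of $R$ and let $n\geq1$. Then $\cd(I)\leq n$ if and only if there is a split homomorphism $R\to B$ of finite presentation such that $\ara(IB)\leq n$.
\end{thm}

\begin{proof} If $B$ exists, then $\cd(I)\leq n$ by \eqref{purecd}. Assume that $\cd(I)\leq n$. In case (1) we apply Proposition \ref{charp} and Theorem \ref{general}. In case (2) we may suppose that the characteristic is zero. Since $R$ is a finite product of domains, we may also suppose that it is a domain and that $I\neq0$; then we apply Proposition \ref{char0} and Theorem \ref{general}. In case (3), let $R\to R'$ be pure, with $R'$ of type (2). By \eqref{purecd} and case (2), there is a split homomorphism $R'\to B'$ with $\ara(IB')\leq n$. As $R\to B'$ is pure, Theorem \ref{general} applies again.
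\end{proof}

Type (3) includes the rings of invariants of linearly reductive groups acting on smooth affine varieties.

\begin{cor}\label{CM} Let $R$ be a regular ring of characteristic $p$, and let $I$ be an ideal of pure height $n\geq1$ such that $R/I$ is Cohen--Macaulay. Then $R$ is a direct summand of a finitely generated $R$-algebra $B$ such that $\ara(IB)=n$.
\end{cor}

\begin{proof} One has $\cd(I)=n$ by \cite[III, Proposition 4.1]{PeskineSzpiro}.
\end{proof}

\begin{ejem}\label{nonlinear} {\it There is a $\QQ$-algebra $R$, with an ideal $I=(x_1,x_2,x_3)$, such that $\cd(I)\leq2$ and $\ara(IB)=3$ for every pure $R\to B$.}

Let $A=\QQ[[x_1,x_2,x_3]]$ and $y=x_1x_2x_3$, and write $H^3$ for local cohomology with respect to $(x_1,x_2,x_3)$. For an $A$-module $M$, the Matlis dual of $H^3(M)$ is $\Hom_A(M,A)$. Hence the modules with $H^3(M)\neq0$, which are the solid modules of \cite{Hochster}, are closed under tensor products. Put
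\[ A(t,s)=A[w_1,w_2,w_3]\big/\big(y^{s-t}-w_1x_1^s-w_2x_2^s-w_3x_3^s\big). \]
Roberts \cite{Roberts} proved that $H^3$ of $\QQ[x_i,w_i]/(y^2-\sum w_ix_i^3)$ is not zero. By the flat base change $x_i\mapsto x_i^t$, the algebra $A(t,3t)$ is solid. For $s\geq3t$ there is a homomorphism of $A$-algebras $A(t,s)\to A(t,3t)$, so $A(t,s)$ is solid too.

Let $R_0=A$ and $t_0=0$. Given a solid algebra $R_h$, choose $t_{h+1}>t_h$ such that the class of $y^{-t_{h+1}}$ in $H^3(R_h)$ is not zero, and put
\[ R_{h+1}=R_h\otimes_AA\big(t_{h+1},(h+3)t_{h+1}\big). \]
Let $R$ be the direct limit of the $R_h$. The classes of the $y^{-t_h}$ generate $H^3(R)$, and each of them vanishes in $H^3(R_h)$. Hence $\cd(I)\leq2$.

Suppose that $(x_1,x_2,x_3)$ has linear vanishing above $2$ with constant $c$. Take $h\geq c$ and $t=t_{h+1}$. Then $y^{(c-1)t}\in(x^{ct})R$. All the relations imposed after $R_h$ belong to the ideal $(x^{ct})$, so $R/(x^{ct})$ is a polynomial ring over $R_h/(x^{ct})$. Therefore $y^{(c-1)t}\in(x^{ct})R_h$, against the choice of $t_{h+1}$. The assertion follows from Theorem \ref{general}.
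\end{ejem}

\section{Finite models of minimal dimension}

\begin{defn} A {\it split covering} of a scheme $S$ is an affine morphism $\pi\colon S'\to S$ of finite presentation such that $\OO_S\to\pi_*\OO_{S'}$ has an $\OO_S$-linear retraction.
\end{defn}

Split coverings are stable under composition and base change. If $S$ is quasi-compact and quasi-separated, then $\cd(S')=\cd(S)$. Indeed, $\pi_*$ preserves the cohomology of quasi-coherent modules, and every quasi-coherent module $\M$ on $S$ is a direct summand of $\pi_*\pi^*\M$.

The construction in the next proof is a variant of the extended symbolic Rees algebra of a divisor.

\begin{prop}\label{quasiaffine} Every quasi-compact and semi-separated scheme $S$ has a split covering $S'\to S$ with $S'$ quasi-affine.
\end{prop}

\begin{proof} By \cite[Theorem C.9]{TT}, $S$ is affine over a semi-separated scheme of finite type over $\ZZ$. So, by base change, we may assume that $S$ is noetherian. It is enough to find, for each affine open subset $j\colon U\hookrightarrow S$, a split covering on which the preimage of $U$ is the locus where a global function does not vanish. Indeed, take the fibered product $S'$ of these coverings for the members of a finite affine covering of $S$. Then $S'$ is covered by finitely many affine open subsets of the form $S'_t$, with $t\in\OO(S')$, so it is quasi-affine.

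Let $\I$ be the ideal of $S- U$ and $\Lc=j_*\OO_U$. Since $j$ is affine, $\I\Lc=\Lc$. Choose a coherent submodule $\M\subseteq\Lc$ such that $1$ is a section of $\I\M$. By the Artin--Rees lemma, some power $\J$ of $\I$ maps injectively to $\Lc$; we identify it with its image. Some power $\Nc\subseteq\J$ of $\I$ satisfies $\Nc\M\subseteq\J$. Define $\Cc=\bigoplus_{e\in\ZZ}\Cc_e$ by
\[ \Cc_0=\OO_S,\qquad\Cc_e=\M^e\subseteq\Lc,\qquad\Cc_{-e}=\Nc^e\subseteq\Lc\qquad(e>0). \]
Sections of nonzero degree are multiplied in $\Lc$. If their degrees are opposite, the product lies in $\J$ and we regard it as a section of $\OO_S$. This product is associative: when three factors are not all of degree zero, both triple products lie in $\J$ or in some $\Cc_e$ with $e\neq0$, and they agree in $\Lc$. Thus $\Cc$ is an $\OO_S$-algebra, generated by $\Cc_1$ and $\Cc_{-1}$, and $\Spec\Cc\to S$ is a split covering.

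Let $t$ be the section $1$ of $\Cc_1$. It belongs to $\I\Cc$, and $\Nc=t\,\Cc_{-1}$ in $\Cc_0$. Hence $t$ and $\I$ have the same zeros on $\Spec\Cc$.
\end{proof}

\begin{thm}\label{serre} Let $S$ be a quasi-compact and semi-separated scheme over $\FF_p$, or an open subscheme of a projective space or of a smooth affine scheme over any field. For each $d\geq0$, the following conditions are equivalent:
\begin{enumerate}
\item $H^i(S,\M)=0$ for all $i>d$ and all quasi-coherent modules $\M$.
\item There is a split covering $S'\to S$ such that $S'$ is the union of $d+1$ affine open subsets.
\item There is a split covering $S'\to S$ such that $S'$ has a finite model of dimension at most $d$.
\end{enumerate}
\end{thm}

\begin{proof} (2) $\Rightarrow$ (3) holds because $S'$ is semi-separated, and (3) $\Rightarrow$ (1) follows from \eqref{bound} and the equality $\cd(S)=\cd(S')$.

(1) $\Rightarrow$ (2). There is a split covering $U\to S$ with $U=\Spec R- V(I)$, where $I$ is finitely generated and $R$ is an $\FF_p$-algebra or a smooth algebra over a field. Over $\FF_p$ this is Proposition \ref{quasiaffine}. If $S$ is open in a projective space, we take for $U$ its preimage in the punctured affine space; this is a $\mathbb G_m$-torsor, hence a split covering. In the remaining case we take $U=S$.

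Since $\cd(U)\leq d$, we have $\cd(I)\leq d+1$. By Theorem \ref{cd=ara} there are a split homomorphism $R\to B$ of finite presentation and elements $g_0,\dots,g_d\in B$ such that $V(IB)=V(g_0,\dots,g_d)$. The preimage $S'$ of $U$ in $\Spec B$ is a split covering of $U$, hence of $S$, and it is the union of the $\Spec B_{g_k}$.
\end{proof}

\begin{cor} Let $Z$ be a connected closed subset of positive dimension of $\PP^m_\Bbbk$, with $m\geq2$ and $\Bbbk$ algebraically closed. Then $\PP^m_\Bbbk- Z$ has a split covering that is the union of $m-1$ affine open subsets. Moreover, the homogeneous ideal of $Z$ is generated up to radical by $m-1$ elements in a split extension of finite type of the polynomial ring.
\end{cor}

\begin{proof} By \cite[Theorem 7.5]{Hartshorne}, $\cd(\PP^m_\Bbbk- Z)\leq m-2$. Hence the homogeneous ideal has cohomological dimension at most $m-1$. Apply Theorems \ref{serre} and \ref{cd=ara}.
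\end{proof}

Finally, the covering in Theorem \ref{serre} cannot be omitted, and it cannot be taken finite.

\begin{ejem}\label{determinantal} Let $\Bbbk$ be algebraically closed of characteristic $p$, and let $S\subset\mathbb A^6_\Bbbk$ be the variety of $2\times3$ matrices of rank $2$. Its complement is Cohen--Macaulay of codimension $2$, so $\cd(S)=1$ by \cite{PeskineSzpiro}. Therefore $S$ has a split covering that is the union of two affine open subsets. On the other hand, {\it if $S'\to S$ is finite and surjective, every finite model $X$ of $S'$ has dimension at least $2$.}

The obstruction is the one used in \cite{BrunsSchwanzl}. Let $\ell\neq p$ be a prime. Forgetting the last row makes $\mathrm{SL}_3$ a bundle of affine planes over $S$, so $H^8(S,\QQ_\ell)=H^8(\mathrm{SL}_3,\QQ_\ell)\neq0$ in \'etale cohomology. Since $S$ is normal, this group injects into $H^8(S',\QQ_\ell)$. Affine open subsets of $S'$ have no \'etale cohomology with coefficients in $\ZZ/\ell^\nu$ above degree $6$, by Artin's vanishing theorem. The Leray spectral sequence of $S'\to X$ then shows that $S'$ has none above degree $6+\dim X$. Hence $\dim X\geq2$.
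\end{ejem}

\end{document}
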